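\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bl}{\underline{\lambda}}

\begin{document}
\title{Random flat bundles and square-root cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite-area cusped hyperbolic surface, let $\chi:\pi_1(X)\to U(n)$ be Haar random, and fix a nonzero signature. We prove that, with probability tending to $1$, the associated twisted prime geodesic theorem holds with the square-root error term $x^{1/2+\varepsilon}$ for norms $x$ up to $\exp(n^{c\varepsilon})$. The geodesics may carry arbitrary bounded weights. The trace formula gives only $x^{3/4+\varepsilon}$, even with an optimal spectral gap. The main tool is an estimate for integrals of words in Haar unitaries that is uniform in the number of times the words wind around the cusps. For geodesics of unrestricted length, we extend Zargar's equidistribution theorem to balanced signatures and remove its dependence on the rank.
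\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

For Dirichlet $L$-functions, the Riemann hypothesis is equivalent to square-root cancellation in character sums over primes. For closed geodesics on a hyperbolic surface, the analogous hypothesis says that the twisted Laplacian has no spectrum below $\frac14$. It is not known to imply square-root cancellation. Selberg zeta functions have so many zeros that, for geodesics of norm at most $x$, the explicit formula gives only the error term $x^{3/4+\varepsilon}$. The expected error term is $x^{1/2+\varepsilon}$. In this paper we obtain it for random flat bundles over an arbitrary fixed cusped surface, for $x$ as large as the exponential of a power of the rank.

Throughout, $X$ is a \emph{cusped hyperbolic surface}: it is connected, orientable, complete, non-compact and of finite area. The group $\Gamma=\pi_1(X)$ is free, so $\Hom(\Gamma,U(n))$ carries a Haar probability measure, independent of the choice of free basis. Let $\CC(T)$ be the set of oriented closed geodesics of length at most $T$, primitive or not. Then $\pi_X(T):=|\CC(T)|\sim e^T/T$.

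A pair of partitions $(\alpha,\beta)$ gives, for all large $n$, a signature
\[\bl=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\]
and an irreducible representation $V_{\bl}$ of $U(n)$. We write $|\bl|=|\alpha|+|\beta|$. The character is $s_{\bl}$ and the normalized character is $\chi_{\bl}=s_{\bl}/\dim V_{\bl}$. The signature is \emph{balanced} if $|\alpha|=|\beta|$.

Zargar~\cite[Thm.~1.2]{Z} proved that the bundle associated to $\chi$ and $\bl\ne0$ asymptotically almost surely has no spectrum below $\frac14-\varepsilon$. For unbalanced $\bl$, he deduced that the average of $\chi_{\bl}(\chi(\gamma))$ over $\CC(T)$ is at most $n^2\dim V_{\bl}\,e^{-(1/4-\varepsilon)T}$ in absolute value~\cite[Thm.~1.7]{Z}. He asked for the optimal rate, for every nonzero signature~\cite[Question~1.5]{Z}. Our main theorem is the following.

\begin{theorem}\label{main}
Let $X$ be a cusped hyperbolic surface and let $\bl\ne0$, balanced or not. There is $c=c(X,\bl)>0$ with the following property. Let $0<\varepsilon<1$, let $T_0(n)\to\infty$, and let $c_\gamma$ be deterministic weights with $|c_\gamma|\le1$, possibly depending on $n$. Then
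\[\mathbb P\left[\chi:\ \Bigg|\frac1{\pi_X(T)}\sum_{\gamma\in\CC(T)}c_\gamma\,\chi_{\bl}(\chi(\gamma))\Bigg|\le e^{-(\frac12-\varepsilon)T}\ \text{ for all }T_0(n)\le T\le n^{c\varepsilon}\right]\xrightarrow{n\to\infty}1.\]
\end{theorem}

The weights allow one to restrict to primitive geodesics, a homology class, a short interval of lengths, or any other prescribed set. The theorem follows from a bound in which the absolute values are inside the sum.

\begin{theorem}\label{mean}
There is $C=C(X,\bl)$ such that for $0<\varepsilon<1$, $T\ge2$ and $n\ge T^{C/\varepsilon}$,
\[\sum_{\gamma,\gamma'\in\CC(T)}\Big|\E\big[\chi_{\bl}(\chi(\gamma))\,\overline{\chi_{\bl}(\chi(\gamma'))}\big]\Big|\le T^{C/\varepsilon}e^{(1+\varepsilon)T}.\]
\end{theorem}

We show in Section~\ref{comments} that the exponent $1$ here is optimal and that the estimate fails at $T=n^3$. Thus a polynomial range of lengths is also the correct one for Theorem~\ref{mean}.

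We do not obtain square-root cancellation for longer geodesics. For those we have the following deterministic result.

\begin{theorem}\label{long}
Let $\varrho$ be a finite-dimensional unitary representation of $\Gamma$ whose Laplacian satisfies $\inf\Spec(\Delta_\varrho)\ge\frac3{16}$. Then for all $T\ge2$,
\[\Big|\sum_{\gamma\in\CC(T)}\tr\varrho(\gamma)\Big|\le C_X(\dim\varrho)\,T^2e^{3T/4}.\]
\end{theorem}

Combine this with~\cite[Thm.~1.2]{Z}, which applies whenever $0\neq|\bl(n)|\le c_0\log n/\log\log n$ for an absolute constant $c_0>0$. For such signatures, asymptotically almost surely, the average of $\chi_{\bl(n)}(\chi(\gamma))$ over $\CC(T)$ is $O_X(T^3e^{-T/4})$ for all large $T$ at once. This removes the factor $n^2\dim V_{\bl}$ from~\cite[Thm.~1.7]{Z} and settles the balanced case, which was left open there. No information on scattering determinants is needed.

\subsection{Relation to other works}
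For the modular surface, the exponent $\frac34$ was lowered by Iwaniec, Luo--Sarnak, Cai, Soundararajan--Young~\cite{SY} and Acosta Reche~\cite{AR}. These arguments are arithmetic and do not reach $\frac12$. For general surfaces, Cherubini--Guerreiro~\cite{CG} obtained the exponent $\frac23$ in mean square. Rudnick~\cite{R} and Leung~\cite{L} study fluctuations of geodesic counts on Weil--Petersson random surfaces of large genus. Here the surface is fixed and only the bundle is random.

Zargar's spectral theorem combines the method of Hide--Magee~\cite{HM} with a strong convergence theorem of Bordenave--Collins~\cite{BC}. The latter has since been extended to much larger signatures~\cite{MdlS,CGvH}. Through the trace formula, however, a spectral gap leads only to the exponent $\frac34$. Our proof of Theorem~\ref{main} uses no spectral theory.

Several of its ingredients are known. Interpolation in $1/n$ is the polynomial method of Chen--Garza-Vargas--Tropp--van Handel~\cite{CGTvH}. The truncation of the character expansion of a surface relation, and the use of traceless tensors to remove terms from Weingarten sums, follow Magee~\cite{M1,M2}. Magee--Puder--van Handel~\cite{MPvH} combined such a truncation with interpolation for symmetric groups. The link between decay in $n$ and pairings of letters comes from Magee--Puder~\cite{MP}, and counting words by quotient graphs goes back to Broder--Shamir~\cite{BS}.

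The difficulty specific to our problem comes from the cusps. A geodesic of length $T$ can wind about $e^{T/2}$ times around a cusp, whereas the methods above require the word length to be smaller than $n$. Geodesics winding more than $n$ times cannot be discarded, since there are far more than $e^{T/2}$ of them once $T/\log n$ is large. Nor can the cusp holonomies be treated as independent Haar matrices, since they are tied together by the surface relation. The new step is Theorem~\ref{rmt}, in which an excursion into a cusp costs only a power of the \emph{number} of excursions, however deep it is.

\subsection{Outline of the paper}
Section~\ref{prelim} contains preliminaries. In Section~\ref{random} we prove the uniform estimate for word integrals. In Section~\ref{counting} we show that correlated geodesics are built from repeated pieces, and we count such pairs of geodesics. Theorems~\ref{main} and~\ref{mean} are proved in Section~\ref{pgt}, and Theorem~\ref{long} in Section~\ref{arbitrary}. Section~\ref{comments} discusses optimality.

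\section{Preliminaries}\label{prelim}
Constants $C$ depend only on $X$ and $\bl$ and may change from line to line. We write $N$ for a variable rank and $n$ for the rank in the theorems.

\subsection{Flat bundles and closed geodesics}
Let $X$ have genus $g$ and $k\ge1$ cusps, so that $2g-2+k\ge1$. A representation $\chi$ is a tuple of unitary matrices satisfying
\[R:=[A_1,B_1]\cdots[A_g,B_g]P_1\cdots P_k=1,\]
where $P_j$ is the holonomy around the $j$th cusp. Under Haar measure, the matrices other than $P_k$ are independent and Haar distributed.

We also use a second description. Fix an ideal triangulation of $X$ and a marked point on each side. Let $\G$ be the dual trivalent graph. Put independent Haar unitaries $U_e$ on its edges, with $U_{\bar e}=U_e^{-1}$. Gauging away a spanning tree shows that the resulting holonomy representation is Haar distributed.

Cutting sequences identify closed geodesics with the cyclic non-backtracking paths in $\G$ that turn both left and right. Closed paths that always turn the same way are powers of cusp loops. We use the following terms.
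\begin{itemize}
\item A \emph{letter} is an occurrence of an edge in a path.
\item A \emph{switch} is a letter for which the preceding and following turns differ.
\item A \emph{syllable} is the part of a path between the midpoints of consecutive switches.
\item A \emph{string} is a sequence of consecutive syllables.
\end{itemize}
A syllable is determined by its first oriented edge, its turning direction and its number of turns. It never equals its own reverse, and it is never followed by its reverse. For a string $w$, let $|w|$ be the hyperbolic distance between the marked points at the two ends of a lift of $w$ to $\mathbb H$.

\begin{lemma}\label{geometry}
Let $T\ge2$ and $y\ge0$.
\begin{enumerate}
\item A syllable $w$ with $a$ turns has $|w|\ge2\log a-C$. At most $Ce^{y/2}$ syllables, and at most $Ce^{y}$ strings, satisfy $|w|\le y$.
\item Each $\gamma\in\CC(T)$ has at most $CT$ syllables. If $w_1,\dots,w_s$ are non-overlapping strings in $\gamma$, then $\sum_i|w_i|\le T+Cs$.
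\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put the cusp around which the syllable turns at $\infty$. Its endpoints then have heights $\asymp1$ and horizontal distance $\gg a$. This gives the claims about syllables. The claim about strings is the area bound for orbit points in a disc.

(2) Lift $\gamma$ to $\mathbb H$ and parametrize it by arclength. The two triangles adjacent to the $i$th switch form an ideal quadrilateral, which $\gamma$ enters and leaves through opposite sides. So at some time $t_i$ it crosses the common perpendicular of the other two sides. At that time it is within distance $C$ of the marked point of the switch.

If $i<i'$, then $t_i\le t_{i'}$ unless the two quadrilaterals overlap, in which case $|t_i-t_{i'}|\le C$. Hence the string from switch $i$ to switch $i'$ has $|w|\le t_{i'}-t_i+C$. Cut $\gamma$ at the ends of the $w_i$ and sum this inequality over one period. The bound on the number of syllables follows from the uniform discreteness of the lifted marked points.
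\end{proof}

\subsection{Representation theory of $U(N)$}\label{reps}
For a signature $\mu$ of $U(N)$, write $\pi_\mu$, $s_\mu$ and $d_\mu$ for the representation, its character and its dimension. Put $|\mu|=\sum|\mu_i|$ and $\Sigma\mu=\sum\mu_i$. Give $\tr U^e$ the \emph{weight} $|e|$.

By Koike~\cite{K}, for a fixed pair of partitions $\mu$ and $N\ge|\mu|$, the character $s_\mu(U)$ is a polynomial of weight at most $|\mu|$ in the $\tr U^e$, with coefficients independent of $N$. Moreover, $d_\mu$ is a polynomial in $N$ of degree $|\mu|$.

Let $a=|\alpha|$, $a'=|\beta|$ and $\Pi(U)=U^{\otimes a}\otimes\overline U^{\otimes a'}$. A tensor is \emph{traceless} if it is killed by each contraction $c_{ij}$ of one of the first $a$ factors with one of the last $a'$. For $N\ge a+a'$, the traceless tensors decompose under $U(N)\times S_a\times S_{a'}$ as
\[\bigoplus_{\alpha'\vdash a,\ \beta'\vdash a'}V_{(\alpha',\beta')}\otimes S^{\alpha'}\otimes S^{\beta'}.\]
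Their orthogonal complement has constituents $\mu$ with $|\mu|=|\bl|-2l$, $l\ge1$; see~\cite{K}.

Put $E_{ij}=c_{ij}^*c_{ij}$ and $E=\sum E_{ij}$. The Casimir operator of $\Pi$ is $|\bl|N+2S-2E$, where $S$ is the sum of the transpositions in $S_a\times S_{a'}$. On a constituent $\mu$ it equals $|\mu|N$ plus twice the sum of the contents of the two partitions. So on the complement of the traceless tensors, $E$ has eigenvalues $lN+c$ with $l\ge1$ and $c$ an integer, $|c|\le|\bl|^2$. For $N\ge C$, the orthogonal projection onto the traceless tensors is therefore
\[\prod_{l=1}^{|\bl|}\ \prod_{|c|\le|\bl|^2}\Big(1-\frac{E}{lN+c}\Big).\]
Multiplying by a suitable self-adjoint idempotent of $\mathbb C[S_a\times S_{a'}]$ gives an orthogonal projection $Q$ onto one copy of $V_{\bl}$. It has the following properties.
\begin{itemize}
\item[(Q1)] $Q$ commutes with $\Pi(U)$, and $c_{ij}Q=0$, $Qc_{ij}^*=0$.
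\item[(Q2)] $Q$ is a sum of boundedly many terms $r(N)E_{i_1j_1}\cdots E_{i_sj_s}\pi$. Here $\pi\in S_a\times S_{a'}$, and $r(N)$ is a constant divided by $s$ factors $lN+c$.
\end{itemize}

Guralnick--Larsen--Manack~\cite[Thm.~2]{GLM} proved that for each $s>0$, the sum of $(\dim\pi)^{-s}$ over the irreducible representations of $SU(N)$ tends to $1$. Signatures with the same sum have distinct restrictions to $SU(N)$. Hence
\begin{equation}\label{zeta}
\sum_{\Sigma\mu=l}d_\mu^{-1/4}\le2\qquad(l\in\mathbb Z,\ N\ge C).
\end{equation}

\begin{lemma}\label{dimension}
Let $\kappa\ge1$ be an integer and let $N\ge4\kappa^2$. If $|\mu-(e,\dots,e)|>2\kappa^2$ for every $e\in\mathbb Z$, then $d_\mu\ge N^{\kappa/2}$.
\end{lemma}
\begin{proof}
Shift $\mu$ so that at most $N/2$ entries are positive and at most $N/2$ are negative. After dualizing if necessary, its positive part $\nu$ has more than $\kappa^2$ boxes. Weyl's dimension formula gives $d_\mu\ge d_\nu$. If $\nu$ has $l\ge\kappa$ rows, the same formula gives $d_\nu\ge\binom Nl\ge(N/\kappa)^\kappa$.

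Otherwise $\nu$ has more than $\kappa$ columns. Fill row $i$ with the entry $i$. Then replace the bottom entries of the columns by any weakly increasing sequence of integers in $(N/2,N]$. This produces at least $(N/2\kappa)^\kappa\ge N^{\kappa/2}$ semistandard tableaux.
\end{proof}

\subsection{Random matrix theory}
The Weingarten formula~\cite{CS} integrates a product of $u\le N$ entries of a Haar unitary $U$ and $u$ entries of $\overline U$. The result is a sum over pairs of bijections $\sigma,\sigma'$ between the two sets of entries, where $\sigma$ identifies row indices and $\sigma'$ identifies column indices. The coefficient is
\[\Wg(\sigma^{-1}\sigma')=O_u\big(N^{-u-|\sigma^{-1}\sigma'|}\big),\]
where $|\cdot|$ is transposition length. It is a rational function of $N$ whose denominator divides $\prod_{|c|<u}(N+c)^u$.

Let $Z_1,\dots,Z_k$ be the diagonal matrices of eigenvalues of independent Haar unitaries, and let $\tau=\frac1N\tr$. Norms $\|\cdot\|_r$ refer to the law of $Z=(Z_j)$. By Diaconis--Shahshahani and Diaconis--Evans~\cite{DS,DE}, the variables $\tr Z_j^e$, $e\ge1$, have the same joint moments of weight at most $N$ as independent centered complex Gaussians of variance $e$.

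Let $\PP_D$ be the space of polynomials of weight at most $D$ in the $\tr Z_j^e$, $e\ne0$. It follows that for $N\ge4D$ the norm $\|\cdot\|_2$ on $\PP_D$ does not depend on $N$.

\begin{lemma}
For all $e\ne0$ and $r\ge1$,
\begin{equation}\label{subgauss}\|\tau(Z_j^e)\|_r\le C\sqrt{r/N}.\end{equation}
For $N\ge4D$, $f\in\PP_D$ and any function $u$ of $Z$,
\begin{equation}\label{multiplier}\|uf\|_2\le2\|u\|_{4D}\|f\|_2.\end{equation}
\end{lemma}
\begin{proof}
Let $\phi$ be the real or imaginary part of $z^e$. For real $s$, the expectation $\E\exp(s\tr\phi(Z_j))$ is the $N\times N$ Toeplitz determinant with symbol $e^{s\phi}$. By Hadamard's inequality it is at most $(\int e^{s\phi})^N\le e^{Ns^2/2}$. This gives~\eqref{subgauss}.

Gaussian hypercontractivity gives $\|f\|_4\le3^{D/2}\|f\|_2$. By interpolation, $\|f\|_s\le\sqrt3\|f\|_2$ when $\frac1s=\frac12-\frac1{4D}$. H\"older's inequality now gives~\eqref{multiplier}.
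\end{proof}

\section{Random matrix theory estimates}\label{random}

\begin{definition}
A \emph{pattern of size $q$} is an expression $W(M_1,\dots,M_I)=\tr(\mathbf w)\tr(\mathbf w')$, where $\mathbf w,\mathbf w'$ are products with at most $q$ factors in total. Each factor is $Q$, or $\Pi(x)^{\pm1}$ with $x\in\{A_i,B_i,P_j\}$, or a \emph{slot}
\[M_{t+1}\otimes\dots\otimes M_{t+a}\otimes M_{t+a+1}^{\mathsf T}\otimes\dots\otimes M_{t+a+a'}^{\mathsf T}.\]
Each matrix variable $M_t$ occurs once and is assigned a cusp $j(t)$. For $m\in\mathbb Z^I$, we write $W[m]$ for the value at $M_t=P_{j(t)}^{m_t}$.
\end{definition}

Put $b=2|\bl|$. A pattern is multilinear, and $|W|\le N^b$ whenever all the $M_t$ are contractions. A \emph{cusp monomial} is a product of traces $\tr P_j^e$ with $e\ne0$. We use the convention $0^0=1$.

\begin{theorem}\label{rmt}
Let $W$ be a pattern of size $q\ge C$. For all $n\ge q^C$ and all $m\in\mathbb Z^I$, at rank $n$ we have
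\begin{equation}\label{rmtbound}|\E_\chi W[m]|\le q^C(2I)^{4I}n^b.\end{equation}
Let $h$ be an integer with $I\le h\le q^2$. Suppose there are signs $\epsilon_t$ such that
\begin{equation}\label{order}\E_\chi\big[W[m']F\big]=O_{W,m',F}(N^{-h})\qquad(N\to\infty)\end{equation}
for every cusp monomial $F$ and every $m'$ with all $\epsilon_tm'_t>0$. Then the right side of~\eqref{rmtbound} may be multiplied by $(q^C/n)^{h-I}$.
\end{theorem}

The hypothesis is qualitative and concerns fixed exponents. The conclusion allows exponents arbitrarily large compared with $n$. In the rest of this section $N\ge N_0$, where $N_0$ is a sufficiently large fixed power of $q$.

\subsection{Removing the surface relation}
Let $A_i,B_i,V_j$ be Haar unitaries, independent of each other and of $Z$. Put $P_j=V_jZ_jV_j^{-1}$, without imposing $R=1$. For diagonal matrices $\Lambda=(\Lambda_t)$, substitute $M_t=V_{j(t)}\Lambda_tV_{j(t)}^{-1}$ in $W$, and define
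\[\Phi_\mu(Z,\Lambda)=d_\mu\,\E_{A,B,V}\big[s_\mu(R)W\big],\qquad\Phi=\sum_{|\mu|\le L}\Phi_\mu,\qquad L=2q^6.\]
In the next two lemmas, the $\Lambda_t$ are contractions that may depend measurably on $Z$.

\begin{lemma}\label{tail}
We have $\|\Phi_\mu\|_2\le N^{Cq}d_\mu^{-1/2}$.
\end{lemma}
\begin{proof}
Expand $W$ as a sum of at most $N^{Cq}$ monomials in the entries of $A_i,B_i,V_j$ and their conjugates. These have degree at most $u\le Cq$, and their coefficients are bounded by $1$ uniformly in $Z$ and $\Lambda$. It suffices to treat one monomial $\prod_i\phi_i(A_i)\psi_i(B_i)\prod_j\theta_j(V_j)$.

Write $\pi=\pi_\mu$ and $d=d_\mu$, and define
\[\mathcal A_\phi Y=\E_V\big[\phi(V)\pi(V)Y\pi(V)^{-1}\big],\qquad Y\in\End(V_\mu).\]
The integral of $s_\mu(R)$ against our monomial is $\tr(H_1\cdots H_gK_1\cdots K_k)$, where
\[H_i=\E_B\big[\psi_i(B)\,(\mathcal A_{\phi_i}\pi(B))\,\pi(B)^{-1}\big],\qquad K_j=\mathcal A_{\theta_j}\pi(Z_j).\]

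Let $\mathcal E\subset\End(V_\mu)$ be the sum of the isotypic components whose types occur in some $U^{\otimes r}\otimes\overline U^{\otimes s}$ with $r+s\le u$. The multiplicity of $\nu$ in $\End(V_\mu)$ equals that of $\mu$ in $\nu\otimes\mu$, so it is at most $d_\nu$. Thus $\dim\mathcal E\le N^{Cq}$. For a monomial $\phi$ of degree at most $u$, the map $\mathcal A_\phi$ is a Hilbert--Schmidt contraction that vanishes on $\mathcal E^\perp$.

Let $(Y_l)$ be an orthonormal basis of $\mathcal E$. Schur orthogonality gives $\E|\langle\pi(B),Y_l\rangle|^2=1/d$. Since $\mathcal E$ is invariant under conjugation, it follows that
\[\E_Z\|K_j\|_{\mathrm{HS}}^2\le(\dim\mathcal E)/d.\]
Furthermore,
\[H_i=\sum_l(\mathcal A_{\phi_i}Y_l)\,\E_B\big[\psi_i(B)\langle\pi(B),Y_l\rangle\pi(B)^{-1}\big].\]
By Bessel's inequality, the last expectation has Hilbert--Schmidt norm at most $1/d$. So $H_i$ has trace norm at most $(\dim\mathcal E)/d$.

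Since $g\ge1$ or $k\ge2$, the trace of $H_1\cdots K_k$ is bounded by the product of the trace norms of the $H_i$ and the Hilbert--Schmidt norms of the $K_j$. The $Z_j$ are independent, so $\|\Phi_\mu\|_2\le N^{Cq}d^{1-g-k/2}$. The exponent of $d$ is at most $-\frac12$.
\end{proof}

Call $\mu$ \emph{large} if $|\mu-(e,\dots,e)|>L$ for every $e$. Lemma~\ref{dimension} with $\kappa=q^3$, Lemma~\ref{tail} and~\eqref{zeta} give, for each $l$,
\begin{equation}\label{tailsum}
\sum_{\mu\text{ large},\ \Sigma\mu=l}\|\Phi_\mu\|_2\le2N^{Cq-q^3/8}\le N^{-q^2}.
\end{equation}

\begin{lemma}\label{truncation}
\begin{enumerate}
\item We have $\|\Phi\|_2\le CLN^b$.
\item For every $m$ and every cusp monomial $F$, there is $e\in\mathbb Z$ such that
\[\Big|\E_\chi\big[W[m]F\big]-\E_Z\big[\det(Z_1\cdots Z_k)^e\,\Phi\big(Z,(Z_{j(t)}^{m_t})_t\big)F\big]\Big|\le N^{-q^2}\|F\|_2.\]
For fixed $m,F$ and large $N$, one can take $e=0$.
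\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p_s=\sum_\mu e^{-sc_\mu}d_\mu s_\mu$ be the heat kernel of $U(N)$, and let $p_s^{(l)}$ be its part with $\Sigma\mu=l$. This part is a Fourier coefficient of $p_s$ along the center. Since $p_s\ge0$, we have $|p_s^{(l)}|\le p_s^{(0)}$. Frobenius's formula then gives
\[\Big|\sum_{\Sigma\mu=l}e^{-sc_\mu}\Phi_\mu\Big|\le N^b\,\E_{A,B,V}\,p_s^{(0)}(R)=N^b\sum_{\Sigma\mu=0}e^{-sc_\mu}d_\mu^{2-2g-k}\prod_js_\mu(Z_j).\]
By orthogonality and~\eqref{zeta}, the right side has $L^2$ norm at most $2N^b$. Since $N>2L$, every $\mu$ with $|\Sigma\mu|\le L<|\mu|$ is large. Apply~\eqref{tailsum}, let $s\to0$, and sum over $|l|\le L$.

(2) Peter--Weyl inversion in the variable $P_k$ gives $\E_\chi[W[m]F]=\sum_\mu\E_Z[\Phi_\mu F]$. The function $W[m]F$ is homogeneous under multiplication of $P_k$ by a scalar. So only one value of $\Sigma\mu$ contributes, and this value does not depend on $N$.

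The large signatures are handled by~\eqref{tailsum}. The others have the form $\nu+(e,\dots,e)$ with $|\nu|\le L$. As $N>2L$, at most one $e$ occurs, and for large $N$ it is $0$. Finally, $\Phi_{\nu+(e,\dots,e)}=\det(Z_1\cdots Z_k)^e\Phi_\nu$.
\end{proof}

\subsection{Bounds on the coefficients}
Below, $\rho$ and $\sigma$ denote partitions of $\{1,\dots,I\}$ such that $j(t)$ is constant on each block. We write $j(B)$ for its value on a block $B$, and $\sigma\le\rho$ if $\sigma$ refines $\rho$.

\begin{lemma}\label{rational}
There is an integer $D$ with $b\le D\le q^C$ for which
\begin{equation}\label{expansion}
\Phi(Z,\Lambda)=\sum_\rho\ \sum_{e\in\{-D,\dots,D\}^\rho}f_{\rho,e}(N)\prod_{B\in\rho}\tau\Big(Z_{j(B)}^{e_B}\prod_{t\in B}\Lambda_t\Big),\qquad f_{\rho,e}(N)\in\PP_D.
\end{equation}
Moreover, there is a product $\delta(x)$ of at most $D$ factors $1+cx$, with $c$ real and $|c|\le D$, such that every $\delta(1/N)f_{\rho,e}(N)$ is a Laurent polynomial in $N$ with exponents in $[-D,D]$.
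\end{lemma}
\begin{proof}
Expand $s_\mu(R)$ in traces of powers of $R$, and expand $Q$ by (Q2). Integrate $A_i,B_i,V_j$ by the Weingarten formula, in degrees at most $C(L+q)$. The diagonal matrices attached to cusp $j$ meet only the column indices of $V_j$, and these are identified only with each other. So each resulting loop of indices contributes either $N$ or the trace of a product of diagonal matrices attached to one cusp. This gives~\eqref{expansion}.

The coefficients are built from $d_\mu$, powers of $N$, Weingarten functions and the coefficients in (Q2). These have a common denominator of the stated form, and their degrees are polynomially bounded in $q$.
\end{proof}

The number $D$ does not depend on $N_0$, so we may take $N_0$ larger than any fixed power of $D$. In the next bound, it is essential that the base of the exponential factor is $2I$ and not $q$.

\begin{proposition}\label{apriori}
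For $N\ge N_0$, we have $\|f_{\rho,e}(N)\|_2\le q^C(2I)^{3I}N^b$.
\end{proposition}
\begin{proof}
If $I=0$, this is Lemma~\ref{truncation}(1). Otherwise fix $\rho$ and $e$, and let $z_{j,i}$ be the diagonal entries of $Z_j$. Write $\sum^*$ for a sum over $(i_B)_{B\in\rho}\in\{1,\dots,N\}^\rho$ with the pairs $(j(B),i_B)$ distinct. Let $\Psi(i)$ be the value of $\Phi$ when, for each $t\in B$, the matrix $\Lambda_t$ is the projection onto coordinate $i_B$. Put
\[Y_{\rho,e}={\sum_i}^*\,\Psi(i)\prod_Bz_{j(B),i_B}^{-e_B}.\]

We first express $Y_{\rho,e}$ using contractions. Give each pair $(j,i)$ an independent uniform color in $\rho$. Independently for each $B$ and $i$, choose phases $(\omega_t(i))_{t\in B}$ uniformly subject to $\prod_{t\in B}\omega_t(i)=1$. For $t\in B$, let the $i$th entry of $\Lambda_t$ be $\omega_t(i)$ if $(j(B),i)$ has color $B$, and $0$ otherwise. For one $t$ in each block, also multiply $\Lambda_t$ by $Z_{j(B)}^{-e_B}$.

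Expand $\Phi$ by multilinearity. Averaging over the phases forces the indices within each block to agree. Averaging over the colors forces the pairs $(j(B),i_B)$ to be distinct and contributes $|\rho|^{-|\rho|}$. Hence $Y_{\rho,e}=|\rho|^{|\rho|}\E_\Lambda\Phi(Z,\Lambda)$, and Lemma~\ref{truncation}(1) gives
\[\|Y_{\rho,e}\|_2\le Y:=CLI^IN^b.\]

On the other hand, \eqref{expansion} gives
\begin{equation}\label{triangular}
Y_{\rho,e}=\sum_{\sigma\le\rho}N^{|\rho|-|\sigma|}\sum_{e'}f_{\sigma,e'}\,u(\bar e'-e),\qquad u(v)=N^{-|\rho|}{\sum_i}^*\prod_Bz_{j(B),i_B}^{v_B}.
\end{equation}
Here $\bar e'_B$ is the sum of $e'$ over the blocks of $\sigma$ contained in $B$. Each coordinate of $v=\bar e'-e$ lies in a fixed set of $D'=2(I+1)D+1$ integers.

We claim that $u$ is close to the indicator of $v=0$. Inclusion--exclusion gives
\[u(v)=\sum_\pi(-N)^{-|\pi|}\prod_{c\text{ cycle of }\pi}\tau\big(Z_{j(c)}^{v_c}\big),\qquad v_c=\sum_{B\in c}v_B,\]
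where $\pi$ runs over the permutations of $\rho$ preserving cusps. The term with $\pi=1$ and $v=0$ equals $1$. If all but one of the coordinates in a cycle are fixed, at most one value of the last gives $v_c=0$. Also $\sum_\pi y^{|\pi|}\le(1+Iy)^I$ for $y\ge0$. H\"older's inequality and~\eqref{subgauss} therefore give
\[\sum_v\|u(v)-1_{v=0}\|_{4D}\le\big(1+CD'\sqrt{DI/N}\big)^I\big(1+ID'/N\big)^I-1\le\frac14.\]

Let $F_\rho=\max_e\|f_{\rho,e}\|_2$. At most $(2D+1)^{|\sigma|-|\rho|}$ vectors $e'$ have a given $\bar e'$. So~\eqref{triangular} and~\eqref{multiplier} imply
\[F_\rho\le Y+\frac12F_\rho+\frac{5(2D+1)}{2N}\sum_{\sigma<\rho}F_\sigma,\qquad\text{hence}\qquad F_\rho\le2Y+\sum_{\sigma<\rho}F_\sigma.\]
Iterating bounds $F_\rho$ by $2Y$ times the number of chains of partitions. There are at most $I^{2I}$ maximal chains, and each has at most $2^I$ subchains. The proposition follows.
\end{proof}

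\subsection{Proof of Theorem~\ref{rmt}}
Write $m_B=\sum_{t\in B}m_t$. For every value of $m_B$, inequality~\eqref{subgauss} at rank $n$ gives
\[\sum_{|e_B|\le D}\big\|\tau\big(Z_{j(B)}^{m_B+e_B}\big)\big\|_{2I}\le1+CD\sqrt{I/n}.\]
There are at most $I^I$ partitions. Lemma~\ref{truncation}(2), formula~\eqref{expansion} and H\"older's inequality give
\begin{equation}\label{evaluation}
|\E_\chi W[m]|\le2I^I\max_{\rho,e}\|f_{\rho,e}(n)\|_2+n^{-q^2}.
\end{equation}
The right side does not depend on $m$. Proposition~\ref{apriori} now proves~\eqref{rmtbound}.

Next assume~\eqref{order}, and fix $\rho,e$. Take $m'_t=\epsilon_t(3D)^t$. As $S$ ranges over nonempty subsets of $\{1,\dots,I\}$ and $v$ over $\{-D,\dots,D\}$, the integers $|m'_S+v|$ are distinct and exceed $D$. For a monomial $F_0\in\PP_D$, put
\[F=F_0\prod_{B\in\rho}\tr P_{j(B)}^{-m'_B-e_B}.\]
For large $N$, the traces in $\E_Z[\Phi F]$ may be replaced by independent complex Gaussians. Only the term $(\rho,e)$ of~\eqref{expansion} survives, and so
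\[\E_Z[\Phi F]=N^{-|\rho|}\,\E_Z\big[f_{\rho,e}(N)F_0\big]\prod_B|m'_B+e_B|.\]
By Lemma~\ref{truncation}(2) and~\eqref{order}, this is $O(N^{-h})$. The monomials $F_0$ span $\PP_D$, which is closed under complex conjugation. Therefore $\|f_{\rho,e}(N)\|_2=O(N^{I-h})$, with an uncontrolled constant.

Interpolation now supplies the constant. Let $H=q^C(2I)^{3I}$ be as in Proposition~\ref{apriori}, and put
\[G(x)=x^b\delta(x)f_{\rho,e}(1/x).\]
Since $N_0\ge8D^2$, we have $\frac12\le\delta\le2$ on $[0,1/N_0]$. So $\|G(1/N)\|_2\le2H$ for every $N\ge N_0$. In particular, $G$ is a polynomial of degree at most $2D$. It vanishes at $0$ to order at least $h-I$.

Markov's inequality, applied to real linear functionals of $G$, gives $\sup\|G'\|_2\le8D^2N_0\sup\|G\|_2$ on $[0,1/N_0]$. Each point of this interval is within $1/(2N_0^2)$ of some $1/N$ with $N\ge N_0$. Hence $\sup\|G\|_2\le4H$, as in~\cite{CGTvH,MdlS}. Repeated use of Markov's inequality and Taylor's theorem gives
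\[\|f_{\rho,e}(n)\|_2\le2n^b\|G(1/n)\|_2\le8Hn^b\big(8D^2N_0/n\big)^{h-I}.\]
Inserting this in~\eqref{evaluation} completes the proof.\qed

\section{Counting geodesics}\label{counting}

\begin{definition}
Let $\gamma,\gamma'$ be closed geodesics, regarded as two disjoint cyclic sequences of syllables. A \emph{match} identifies two strings occurring in them that are equal or mutually reverse. We require that no position is identified with itself, and that one of the two strings is no longer than a full period. The pair $(\gamma,\gamma')$ is \emph{$r$-paired} if there are at most $r$ matches that together involve all but at most $r$ syllables. The syllables not involved are called \emph{exceptional}.
\end{definition}

\subsection{Correlated geodesics are paired}
Fix $K\ge C$, and call a syllable \emph{long} if it has more than $K$ turns. Let $\gamma,\gamma'\in\CC(T)$ have $J$ long syllables in total. By Lemma~\ref{geometry}, $J(2\log K-C)\le2T+CJ$. Hence
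\begin{equation}\label{fewlong}J\le2T/\log K.\end{equation}

Write each long syllable as an initial part, a number of full circuits around a cusp, and a final part. Choose the initial and final parts to have between $2$ and $C$ letters. Call all letters of $\gamma,\gamma'$ outside these circuits \emph{ordinary}. There are at most $CKT$ of them.

In $\tr(Q\Pi(\chi(\gamma)))\tr(Q\Pi(\chi(\gamma')))$, insert $Q$ on both sides of each ordinary letter and replace each group of circuits by a slot. After gauging away a spanning tree, each edge is a word of bounded length in the $A_i,B_i,P_j$. Each circuit is conjugate to some $P_j^{\pm1}$ by such a word. We obtain a pattern $W$ of size $q=\lceil CKT\rceil$ with $I=|\bl|J$ variables. Since $\overline{P^m}=(P^{-m})^{\mathsf T}$, there is an $m\in\mathbb Z^I$ with
\[W[m]=s_{\bl}(\chi(\gamma))\,s_{\bl}(\chi(\gamma')).\]
Let $\epsilon_t$ be the sign of $m_t$.

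\begin{proposition}\label{pairing}
There is an integer $C_1=C_1(X,\bl)$ with the following property. If $h\ge0$ and $(\gamma,\gamma')$ is not $C_1(h+J+1)$-paired, then~\eqref{order} holds.
\end{proposition}
\begin{proof}
Suppose that~\eqref{order} fails for some $m'$ and $F$. Compute the expectation by the Weingarten formula for the edge matrices $U_e$. For each edge $e$ of $\G$, there are two bijections $\sigma_e,\sigma_e'$ between the entries of $U_e$ and those of $\overline{U_e}$, one for each end of $e$. If either bijection pairs two entries from the same ordinary letter, it applies a contraction to an adjacent $Q$. Such terms vanish by (Q1).

In the remaining terms, expand each $Q$ by (Q2). Every term is a coefficient times $N^v$, where $v$ is the number of loops of indices. Each factor $E_{ij}$ comes with a coefficient $O(1/N)$, and deleting it changes $v$ by at most one. So each term is bounded in order of magnitude by one in which every $Q$ is replaced by a permutation in $S_a\times S_{a'}$.

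In such a term, the matrix entries join up into closed paths in $\G$, which we call \emph{strands}. They are non-backtracking because $\epsilon_tm'_t>0$. Let them have $2u$ entries in total, and hence $2u$ corners. Our assumption gives a term with
\[v-u-\sum_e|\sigma_e^{-1}\sigma_e'|>-h\]
in which no two entries of the same ordinary letter are paired.

Each loop of indices is a cycle of corners. It has at least two corners, since a loop with one corner would be a backtrack. So $v\le u$. It follows that at most $6h$ corners lie in loops with three or more corners, and that at most $4h$ entries have different partners under the two bijections. Call these corners and entries \emph{defects}. Along a stretch of strand with no defects, the partner entries are consecutive on some strand and follow the same path in $\G$, up to direction.

The ordinary letters form at most $J+2$ intervals, where a geodesic without slots is cut at one point. Over each interval choose one stretch of strand. Cut these stretches at the defective corners and on both sides of the defective entries. Cut them also wherever the partner passes between an ordinary letter and a slot, which happens at most $2I$ times. This leaves $O(h+J+1)$ pieces.

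Only $O(h+J+1)$ syllables contain a slot or meet an end letter of a piece. Every other syllable lies in the interior of a piece, together with its two switches. That piece turns both left and right, so its partner cannot lie in a slot or in a factor of $F$. The partner therefore lies over ordinary letters, and interior switches correspond to switches.

Thus the interior syllables of each piece are matched with another string. No syllable is matched with itself, because no letter is paired with itself and no syllable is its own reverse. Hence $(\gamma,\gamma')$ is $O(h+J+1)$-paired.
\end{proof}

\subsection{The number of paired geodesics}

\begin{proposition}\label{count}
There is $C_2=C_2(X)\geq1$ such that, for $r\ge1$ and $T\ge2$, at most $T^{C_2r}e^T$ pairs in $\CC(T)^2$ are $r$-paired.
\end{proposition}
\begin{proof}
Choose a first syllable in each geodesic. Record the two numbers of syllables, and the positions, lengths and directions of the matches. By Lemma~\ref{geometry}, there are at most $T^{Cr}$ such records. Fix one that occurs.

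Take two cycles whose edges are the syllable positions, and identify edges according to the matches. Call the resulting graph $\Theta$. A pair with this record is determined by a labelling of the oriented edges of $\Theta$ by syllables. Since one labelling exists, no edge is identified with its reverse, and the two cycles do not backtrack in $\Theta$. In particular, all vertices have degree at least two.

Each match lowers the Euler characteristic by at most one. Indeed, first identify the initial vertices of the two strings, which lowers it by at most one. Then fold their edges together one at a time, which never lowers it. Thus $\sum_x(\deg x-2)\le2r$.

Cut $\Theta$ at the vertices of degree at least three, at the two base points, and at the ends of the exceptional edges. This leaves at most $Cr$ arcs. A cycle that enters an arc traverses all of it. Each arc is either a single exceptional edge or is traversed at least twice. Select one traversal of each exceptional edge and two of each other arc. By Lemma~\ref{geometry}(2), the labels $w$ of the arcs satisfy $|w|\le T+C$ and
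\[\sum_{w\text{ exceptional}}|w|+2\sum_{w\text{ not exceptional}}|w|\le2T+Cr.\]

There are at most $T^{Cr}$ choices for the integer parts $y_w$ of the $|w|$. Given these, Lemma~\ref{geometry}(1) allows $Ce^{y_w/2}$ labels on an exceptional edge and $Ce^{y_w}$ labels on any other arc. The product is at most $C^re^T$.
\end{proof}

\section{Probabilistic prime geodesic theorem}\label{pgt}

\begin{proof}[Proof of Theorem~\ref{mean}]
Reversing $\gamma'$ conjugates its character, so it suffices to estimate
\[\mathcal S=\sum_{\gamma,\gamma'\in\CC(T)}\big|\E\big[s_{\bl}(\chi(\gamma))\,s_{\bl}(\chi(\gamma'))\big]\big|.\]
Put $K=T^{A/\varepsilon}$, where $A=A(X,\bl)$ will be chosen large. Put
\[q=\lceil CKT\rceil,\qquad r_0=C_1\Big((|\bl|+1)\frac{2T}{\log K}+2\Big).\]

For a given pair, let $r\ge1$ be the least integer for which it is $r$-paired. Then $r\le CT$, since we may declare every syllable exceptional. Let $h=\lceil r/C_1\rceil-J-2$, so that $h\le q^2$ and $C_1(h+J+1)<r$.

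If $r>r_0$, then~\eqref{fewlong} gives $h-I\ge(r-r_0)/C_1>0$, and Proposition~\ref{pairing} gives~\eqref{order}. In all cases $(2I)^{4I}\le T^{Cr_0}$. So Theorem~\ref{rmt} bounds the contribution of the pair by
\[q^CT^{Cr_0}n^b\,(q^C/n)^{\max(0,r-r_0)/C_1}.\]
Suppose that $n\ge q^CT^{C_1(C_2+1)}$. Proposition~\ref{count} gives
\[\mathcal S\le q^CT^{Cr_0}n^be^T\sum_{r\ge1}T^{C_2r-(C_2+1)\max(0,r-r_0)}\le q^Cn^b\exp\Big(T+C_3\frac{T\log T}{\log K}\Big),\]
where $C$ and $C_3$ do not depend on $A$ or $\varepsilon$. Take $A\ge C_3$. Then the exponential is at most $e^{(1+\varepsilon)T}$, and $q\le T^{C/\varepsilon}$ after enlarging $C$. Finally, divide by $(\dim V_{\bl})^2\ge n^b/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $c$ so that, for large $n$, Theorem~\ref{mean} applies to every integer $T$ with $2\le T\le n^{c\varepsilon}+1$. Order $\CC(T)$ by length and divide it into dyadic blocks. There are $O(T)$ generations of blocks, and each initial segment is a union of at most one block from each generation.

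Within one generation, the sum of the mean squares of the weighted block sums is at most the left side of Theorem~\ref{mean}. By Cauchy--Schwarz,
\[\E\max_{T'\le T}\Big|\sum_{\gamma\in\CC(T')}c_\gamma\chi_{\bl}(\chi(\gamma))\Big|^2\le T^{C/\varepsilon}e^{(1+\varepsilon)T}.\]
Since $\pi_X(T')\sim e^{T'}/T'$, the asserted bound fails for some $T'\in[T-1,T]$ with probability at most $T^{C/\varepsilon}e^{-\varepsilon T}$. The sum of these probabilities over the integers $T\ge T_0(n)$ tends to $0$.
\end{proof}

\section{Geodesics of arbitrary length}\label{arbitrary}
We now prove Theorem~\ref{long}. We integrate the pre-trace formula over a truncated surface and treat the discrete and continuous spectra together. Implied constants depend only on $X$. The standard facts used below can be found in~\cite{Iw}.

Let $d=\dim\varrho$ and $\eta=e^{-T/4}$. Let $\psi$ be the indicator of $[-T,T]$ convolved with a smooth even probability density at scale $\eta$, supported in $[-\eta,\eta]$. Let $h$ be the Fourier transform of $2\cosh(u/2)\psi(u)$. Then
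\[|h(r)|\ll\frac{e^{T/2}}{(1+|r|)(1+\eta|r|)^2}\quad(r\in\mathbb R),\qquad|h(r)|\ll e^{3T/4}\quad(r\in i[0,\tfrac14]).\]
The associated point-pair invariant $\mathsf k$ is supported in distances at most $T+1$. Spherical inversion and the usual bound for spherical functions give
\begin{equation}\label{kernel}|\mathsf k(z,w)|\ll Te^{3T/4}e^{-\operatorname{dist}(z,w)/2}.\end{equation}

By the spectral theorem,
\begin{equation}\label{pretrace}\sum_{\gamma\in\Gamma}\mathsf k(z,\gamma z)\tr\varrho(\gamma)=\int h(r)\,d\nu_z(r),\end{equation}
where $\nu_z\ge0$ is the fiberwise trace of the spectral measure of $\Delta_\varrho=\frac14+r^2$ on the diagonal. By hypothesis, it is supported on $[0,\infty)\cup i[0,\frac14]$.

The trace of the twisted heat kernel is at most $d$ times the scalar heat kernel on $X$. Let $y(z)$ denote the height of $z$ in the cusps. Taking time $s^{-2}$ gives
\[\nu_z\{|r|\le s\}\ll d\,(s^2+s\,y(z))\qquad(s\ge1).\]
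Integrate~\eqref{pretrace} over $X_Y=\{y(z)\le Y\}$, where $Y=Ce^T$. Since $\int_{X_Y}y(z)\ll T$, the right side contributes $O(dTe^{3T/4})$. By~\eqref{kernel}, so does the identity term on the left.

Next, unfold the parabolic terms at each cusp, normalized to have width one. Only translations with $|m|\ll e^{T/2}y$ contribute. By~\eqref{kernel}, their total is
\[\ll dTe^{3T/4}\int_0^Y\ \sum_{1\le|m|\ll e^{T/2}y}\frac y{|m|}\,\frac{dy}{y^2}\ll dT^3e^{3T/4}.\]

Above height $Y$, every hyperbolic element moves points by more than $T+1$. So the hyperbolic terms have the same integral over $X_Y$ as over $X$. Writing $\gamma_0$ for the primitive geodesic underlying $\gamma$, we obtain
\[\sum_\gamma\ell(\gamma_0)\coth\big(\ell(\gamma)/2\big)\,\psi(\ell(\gamma))\tr\varrho(\gamma)\ll dT^3e^{3T/4}.\]

The scalar prime geodesic theorem, with error term $O(x^{3/4})$ after the terms from small eigenvalues~\cite[Thm.~10.5]{Iw}, shows that replacing $\psi$ by the sharp cutoff costs $O(de^{3T/4})$. Replacing $\ell(\gamma_0)\coth(\ell(\gamma)/2)$ by $\ell(\gamma)$ costs $O(dTe^{T/2})$. Partial summation removes the weight $\ell(\gamma)$ and proves the theorem.\qed

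\section{Comments on optimality}\label{comments}
By Lemma~\ref{geometry}, the number of $\gamma\in\CC(T)$ having a syllable with more than $T^2$ turns is at most $C\sum_{a>T^2}e^Ta^{-2}=o(\pi_X(T))$. So the set $\CC'$ of primitive geodesics in $\CC(T)$ with at most $CT^3$ letters has $(1-o(1))\pi_X(T)$ elements.

For $\gamma\in\CC'$, the rational function $\E|s_{\bl}(\chi(\gamma))|^2$ of $N$ tends to $1$. This is because the traces of powers of a word that is not a proper power have the same limiting moments as those of a Haar unitary~\cite{MSS}. The function is bounded by $N^b$, so the interpolation argument of Section~\ref{random} shows that it equals $1+O(T^C/n)$ at rank $n\ge T^C$.

For large $T$, the diagonal terms in Theorem~\ref{mean} therefore contribute at least $\pi_X(T)/(2(\dim V_{\bl})^2)$. This is $e^{(1-o(1))T}$ when $T/\log n\to\infty$, so the exponent in Theorem~\ref{mean} is optimal. Choosing random signs $c_\gamma$ shows that, for general weights, square-root cancellation is optimal in mean square.

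Next, with probability at least $T^{-Cn^2}$, every generator is within $T^{-4}$ of the identity in operator norm. For large $T$, on this event $\Re\chi_{\bl}(\chi(\gamma))\ge\frac12$ for all $\gamma\in\CC'$. So the left side of Theorem~\ref{mean} is at least $T^{-Cn^2}e^{2T}$. At $T=n^3$ this is $e^{(2-o(1))T}$, and the estimate fails.

These remarks concern mean squares with general weights. For the unweighted average in~\cite[Question~1.5]{Z}, we have not proved a matching lower bound. We expect the upper bound of Theorem~\ref{main} to hold for that average at all lengths, but a proof would have to use more about the sharp cutoff than its boundedness.

\end{document}
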